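# Onset and Depth of Avalanches in Weakly Cohesive Granular Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and at what depth, a weakly cohesive Mohr–Coulomb bed fails in a rotating drum or any other convex container. No form of failure is assumed. Stress fields and failure mechanisms give bounds that coincide in the limit of small cohesion, in three dimensions and for flat or gently curved surfaces. For a flat surface the maximum angle of stability exceeds the friction angle $\varphi$ by $(\pi^2\sin2\varphi)^{1/3}(\ell/L_*)^{2/3}$. Here $\ell$ is the cohesion length and $L_*$ is a geometric size, equal to half the surface length in a wide drum and to the width in a narrow one. The mean depth of failure is $\tfrac32\ell\cos\varphi/(\theta_{\max}-\varphi)$ in every container. In plane strain the slip surface is a stretched cycloid, and the classical logarithmic spiral is not exact. The smallest patch that can slide is an ellipse twice as long as it is wide.

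## I. Introduction

A trace of liquid turns the thin surface avalanches of dry sand into slides of whole blocks. Tegzes, Vicsek and Schiffer [1] followed this change in a rotating drum. In their correlated regime the maximum angle of stability $\theta_{\max}$ lies well above its dry value, and the bed breaks along a curved interior surface. They attributed this to Mohr–Coulomb failure. They then asked how a size for the sliding clumps could emerge from a model, and how it would depend on adhesion and sample size.

Existing analytical theories prescribe the form of the failure. Let $c$ be the cohesion, $\rho$ the bulk density, and $\ell=c/\rho g$. An infinite layer gives an excess angle proportional to $\ell$ divided by the layer thickness [2]. A planar wedge in a heap of size $L$ gives $(\ell/L)^{1/2}$ [3]. Nowak et al. [4] obtained the same square root from a geometrical model, fitted it to wide drums, and measured a large additional effect of side walls.

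In soil mechanics the standard analytical bounds come from blocks rotating on logarithmic spirals [5] and on their three-dimensional extensions [6]. These bounds are one-sided. Finite elements bracket three-dimensional safety factors case by case, to within $\pm10\%$ or better in Ref. [7]. Limit-equilibrium models relate the depth of landslides to their area [8,9], and cycloids have long been proposed as slip lines [10]. We know of no matching bounds for the threshold of a finite, weakly cohesive frictional bed.

In this paper we obtain such bounds, and with them the laws

$$
\theta_{\max}-\varphi\simeq(\pi^2\sin2\varphi)^{1/3}\Big(\frac{\ell}{L_*}\Big)^{2/3},
\qquad
\bar\zeta\simeq\frac32\,\frac{\ell\cos\varphi}{\theta_{\max}-\varphi}
\tag{1}
$$

for the maximum angle and the mean failure depth $\bar\zeta$. The sign $\simeq$ means that the ratio of the two sides tends to 1 as $\ell\to0$. A thin trial spiral already suggests the exponent $2/3$. What is new is the proof that no mechanism does better, the exact constants, and the three-dimensional criterion behind them. We use the static and kinematic methods of limit analysis [5,11] and the calibration method of Refs. [12,13].

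Section II describes the model. Section III states the stability criterion and applies it to the drum. Sections IV and V prove its two halves, and Section VI treats the depth and shape of the slip surface.

## II. Description of the model

Let $\mu=\tan\varphi>0$ and $m=1+\mu^2$. The $x$ axis points down a reference plane inclined at $\varphi$, the $y$ axis is horizontal, and the $z$ axis is normal to the plane and points into the bed. We write $r=(x,y)$. Stresses are positive in compression and are divided by $\rho g\cos\varphi$. The body force is then $b=(\mu,0,1)$, and the cohesion is $m\lambda$ with $\lambda=\ell\cos\varphi$.

The container $\mathcal C$ is a bounded open convex set that meets the plane $z=0$ in a nonempty section $D$. The grains fill the part $\Omega$ of $\mathcal C$ where

$$
\zeta\equiv z-\varepsilon^2\eta_\varepsilon(r)>0 .
$$

Here $\eta_\varepsilon\to\eta$ in $C^2$ on bounded sets as $\varepsilon\to0$. The local slope exceeds $\varphi$ by about $\varepsilon^2s$, where $s=\partial_x\eta$. The stretched depth is $Z=\zeta/\varepsilon$.

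The Mohr–Coulomb condition is $f(\sigma)\le m\lambda$, with

$$
f(\sigma)=\max_{t\perp n}\,(t\cdot\sigma n-\mu\,n\cdot\sigma n)
=\frac{(1-\sin\varphi)\sigma_1-(1+\sin\varphi)\sigma_3}{2\cos\varphi}.
\tag{2}
$$

Here $t,n$ are unit vectors and $\sigma_1\ge\sigma_2\ge\sigma_3$ are the principal stresses. Note that $f(\sigma+aI)=f(\sigma)-\mu a$. Also, $f(S)\le0$ implies that $S$ is positive semidefinite with $|S|\le CS_{zz}$.

An integrable stress field is *in equilibrium* if

$$
\int_\Omega\sigma:\nabla u=-\int_\Omega b\cdot u
$$

for all Lipschitz $u$ vanishing on the walls. This describes a free upper surface and rough walls. We denote by $\lambda_c$ the infimum of the $\lambda\ge0$ for which some equilibrium field satisfies the Mohr–Coulomb condition. For $\lambda<\lambda_c$ the bed cannot be at rest, whatever its flow rule or history.

A *mechanism* is a nonzero Lipschitz velocity field $u$ that vanishes on the walls and satisfies $S:\nabla u\ge0$ for every symmetric $S$ with $f(S)\le0$. This is the associated flow rule, and the dissipation is proportional to $\operatorname{div}u\ge0$. Choosing $S=\sigma+f(\sigma)I/\mu$ gives, for every equilibrium field,

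$$
\int_\Omega b\cdot u\le\frac1\mu\int_\Omega f(\sigma)\operatorname{div}u .
\tag{3}
$$

Hence

$$
\lambda[u]\equiv\frac{\mu\int b\cdot u}{m\int\operatorname{div}u}\le\lambda_c .
\tag{4}
$$

Deleting $y$ gives the plane-strain problem, with $D$ an interval. The proofs below cover that case as well.

## III. The maximum angle of stability

### A. The stability criterion

A *profile* is a nonzero Lipschitz function $h\ge0$ with compact support in $D$. It represents a slip surface $Z=h(r)$. Let $\langle\cdot\rangle$ denote the average over its footprint $\{h>0\}$, and put

$$
q(p)=\frac\mu2\,(4p_x^2+p_y^2),\qquad
\Gamma[V]=\sup_h\big\langle V(r,h)-h\,q(\nabla h)\big\rangle .
\tag{5}
$$

We write $\Gamma$ for the value with $V(r,Z)=s(r)Z$.

**Theorem 1.** *As $\varepsilon\to0$,*

$$
\lambda_c=\varepsilon^3\,(\Gamma+o(1)).
\tag{6}
$$

*The same holds if the side walls $y=\mathrm{const}$ obey Coulomb friction with any fixed positive coefficient.*

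The term $sh$ is the unbalanced weight. The term $hq$ is the extra friction on a slip surface that is not parallel to the slope. Convex and concave surfaces, such as those seen in Ref. [1], enter only through $s$. The theorem is proved in Sections IV and V.

### B. The flat surface

**Lemma 1.** *Let $a,k>0$, and let $h\ge0$ satisfy $h^{3/2}\in H^1_0(0,l)$. Then*

$$
\int_0^l(ah-khh'^2)\,dx\le\frac{a^{3/2}l^2}{2\pi\sqrt k}.
\tag{7}
$$

*Equality holds only for the stretched cycloid*

$$
x=\frac l{2\pi}(\alpha-\sin\alpha),\qquad
h=\frac H2(1-\cos\alpha),\qquad
H=\frac l\pi\sqrt{\frac ak},\qquad 0\le\alpha\le2\pi .
\tag{8}
$$

*Proof.* Let $H=\max h$. Pointwise,

$$
khh'^2+a(H-h)\ge2\sqrt{ak\,h(H-h)}\;|h'| .
$$

Since $h$ goes from $0$ to $H$ and back, the right side integrates to at least $\pi\sqrt{ak}\,H^2/2$. The left side of (7) is therefore at most $aHl-\pi\sqrt{ak}\,H^2/2$, and maximizing over $H$ gives (7).

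Equality requires the stated $H$, a monotone rise and fall, and $khh'^2=a(H-h)$. The rise and the fall then each take a length $l/2$, which leaves no plateau and gives (8). ∎

Applying (7) along lines shows that $\Gamma$ is finite. The cycloid is not itself a profile, but its truncations $(h-t)_+$ are, and their averages converge as $t\to0$.

For a flat surface at angle $\theta$, take $\varepsilon^2=\tan(\theta-\varphi)$ and $s=1$. Rescaling $h$ removes $\mu$ from (5):

$$
\Gamma=\frac{L_*}{\pi\sqrt{2\mu}},\qquad
L_*=2\pi\sup_h\big\langle h-h(4h_x^2+h_y^2)\big\rangle .
\tag{9}
$$

The length $L_*$ depends only on $D$ and scales linearly when $D$ is dilated. Define $\theta_{\max}$ as the infimum of the angles $\theta>\varphi$ at which $\lambda_c>\ell\cos\varphi$. Theorem 1 gives $\lambda_c\simeq\Gamma(\theta-\varphi)^{3/2}$, and inverting this yields the first law in (1).

In plane strain with $D=(0,L)$, apply Lemma 1 to each component of the footprint. The result is $L_*=L/2$, so

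$$
(\theta_{\max}-\varphi)^3\simeq4\pi^2\sin2\varphi\;(\ell/L)^2 .
\tag{10}
$$

For small cohesion this excess angle is smaller than any multiple of $(\ell/L)^{1/2}$, so a planar wedge is not the critical mechanism.

A thin arc of a logarithmic spiral is, to leading order, a parabola of some height $H$. For it, $\langle h\rangle=2H/3$ and $\langle hh'^2\rangle=32H^3/15L^2$. Optimizing $H$ replaces $4\pi^2\approx39.5$ in (10) by $243/5=48.6$. Thin spirals thus overestimate the critical length by about $11\%$, and the error persists as $\ell\to0$.

### C. The role of the side walls

For a drum of width $W$ with a free surface of length $L$, the section $D$ is a rectangle. Let $a$ be the smaller and $a'$ the larger of $L/2$ and $W$. Then

$$
a\Big(1-\frac{16\,a}{3\pi^2a'}\Big)\le L_*\le\Big(\frac4{L^2}+\frac1{W^2}\Big)^{-1/2}.
\tag{11}
$$

For the upper bound, split the integrand in (9) as

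$$
(\gamma h-4hh_x^2)+\big((1-\gamma)h-hh_y^2\big).
$$

Applying Lemma 1 along each direction gives $L_*\le\gamma^{3/2}L/2+(1-\gamma)^{3/2}W$. Now take $\gamma=W^2/(W^2+L^2/4)$.

For the lower bound, use the coordinates $(x/2,y)$, in which the rectangle has sides $a,a'$. Let $h$ depend only on the distance $d$ to the boundary, through

$$
d=\tfrac H2(\alpha-\sin\alpha),\qquad h=\tfrac H2(1-\cos\alpha),\qquad H=a/\pi,\qquad0\le\alpha\le\pi .
$$

The integrand equals $-H\cos\alpha$, and the level curve at distance $d$ has length $2(a+a')-8d$. The integral is $a^2a'/2\pi-8a^3/3\pi^3$. Multiplying by $2\pi/aa'$ gives the bound.

The two sides of (11) agree in both extreme cases. A wide drum obeys (10), while a narrow drum obeys

$$
(\theta_{\max}-\varphi)^3\simeq\pi^2\sin2\varphi\;(\ell/W)^2 .
\tag{12}
$$

Here $\ell\to0$ is taken before $W/L\to0$. Neither the diameter nor the wall friction coefficient appears in (12).

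The drum of Ref. [1] has $L\approx15.9$ cm and $W=3.2$ cm, so $L_*$ lies between $2.5$ and $3.0$ cm. In the limit considered here, its side walls multiply the excess angle by a factor between $1.9$ and $2.2$.

## IV. Failure mechanisms

We first prove $\liminf\lambda_c/\varepsilon^3\ge\Gamma$. Fix a smooth profile $h$. Fix also a smooth nondecreasing function $\Theta(t)$ that vanishes for $t\le0$ and equals 1 for $t\ge t_0$. Let $G(t)=\int_0^t\Theta$.

The surfaces $Z-h=\mathrm{const}$ have normal $N=(-p,1)$, where $p=\varepsilon\nabla h+\varepsilon^2\nabla\eta_\varepsilon$. Choose $v=(1,0,\beta-\mu)$ so that $v\cdot N=-|v||N|\sin\varphi$, that is,

$$
(\mu-\beta+p_x)^2=\sin^2\!\varphi\,\big[1+(\mu-\beta)^2\big]\,(1+|p|^2).
$$

The root near zero is smooth in $p$:

$$
\beta=m\big(p_x-\mu p_x^2-\tfrac12\mu p_y^2\big)+O(|p|^3).
\tag{13}
$$

The vector $v$ is a positive multiple of $t-\mu n$, with $n=N/|N|$ and $t$ a unit tangent. Therefore $v\cdot SN\le0$ whenever $f(S)\le0$.

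Consider the velocity field

$$
u=\Theta(h-Z)\,v+\varepsilon^2m\,G(h-Z)\,(h_{xx},h_{xy},0)-A\varepsilon^3(h-Z)_+\,e_z .
\tag{14}
$$

It vanishes near the walls for small $\varepsilon$. Since $\nabla\beta=\varepsilon m\nabla h_x+O(\varepsilon^2)$, the $z$ derivative of the second term cancels the order-$\varepsilon$ shear produced by the variation of $v$. On $\{Z<h\}$ the symmetric gradient is thus

$$
-\varepsilon^{-1}\Theta'\operatorname{sym}(v\otimes N)
+A\varepsilon^2\big[e_z\otimes e_z+O(\varepsilon)\big]+O(\varepsilon^2),
$$

where the last term does not depend on $A$.

Contract this with any $S$ satisfying $f(S)\le0$. The first term is nonnegative. Because $|S|\le CS_{zz}$, the second dominates the third for a large fixed $A$ and small $\varepsilon$. So $u$ is a mechanism.

Since $v\cdot N=-\mu+O(\varepsilon)$ and $dz=\varepsilon\,dZ$,

$$
\frac1\mu\int\operatorname{div}u=\int\Theta(h)\,dr+O(\varepsilon).
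$$

Since $b\cdot v=\beta$,

$$
\int b\cdot u=\varepsilon\iint\big[\Theta(h-Z)\beta+\varepsilon^2m\mu\,G(h-Z)h_{xx}\big]\,dr\,dZ+O(\varepsilon^4).
$$

Insert (13). The term $\Theta(h-Z)h_x$ is an $x$ derivative and integrates to zero. Integration by parts turns $Gh_{xx}$ into $-\Theta h_x^2$. It follows that

$$
\frac{\lambda[u]}{\varepsilon^3}\longrightarrow
\frac{\int G(h)\,[s-q(\nabla h)]\,dr}{\int\Theta(h)\,dr}.
\tag{15}
$$

At fixed $\Theta$, mollification lets the right side approach its value for any Lipschitz profile. As $t_0\to0$, that value tends to $\langle sh-hq(\nabla h)\rangle$. With (4), this proves the lower bound.

The fields (14) never touch the walls, so the bound holds for any wall law. It also holds beneath the face of a free-standing heap.

## V. Stress fields below the threshold

We now construct stresses that hold the whole bed. For use in Section VI we allow a perturbation

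$$
w(r,Z)=\tau Z+w_0(r,Z),\qquad V=sZ+w,
$$

with $\tau$ constant and $w_0$ bounded and Lipschitz. Theorem 1 needs only $w=0$.

### A. The auxiliary field

For a planar vector field $\Phi(r,Z)=(\psi,\chi)$, define

$$
\mathcal H[\Phi]=V-\operatorname{div}_r\Phi+\frac{q^*(\partial_Z\Phi)}Z,\qquad
q^*(\xi)=\frac{\xi_x^2}{8\mu}+\frac{\xi_y^2}{2\mu}.
\tag{16}
$$

The form $q^*$ is the Legendre transform of $q$.

**Lemma 2.** *Let $\delta>0$ and $K>\max_{\bar D}|s+\tau|$. There is a smooth $\Phi$, zero for small $Z$ and equal to $\Phi_\infty=(KxZ,0)$ for large $Z$, such that $\mathcal H[\Phi]<\Gamma[V]+\delta$ on $\bar D\times[0,\infty)$.*

The idea of lifting a nonconvex scalar problem to a convex one is that of Refs. [12,13]. We give a full proof because we need a smooth field with prescribed behavior at depth.

*Proof.* Write $\Gamma_V=\Gamma[V]$ and suppose that no such $\Phi$ exists. Testing (5) with small, flat bumps shows that $V(r,0)\le\Gamma_V$ on $\bar D$.

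*Separation.* For $\Phi$ of the stated form, the functions

$$
\frac{\mathcal H[\Phi]-\Gamma_V-\delta}{1+Z}
$$

are continuous on the compact set $\bar D\times[0,\infty]$ and convex in $\Phi$. They are negative at $Z=0$ and $Z=\infty$, but by assumption none is negative everywhere.

By the Hahn–Banach theorem, their majorants can be separated from the open cone of negative functions. This gives a probability measure against which all of them have nonnegative integral. Discard its mass at $Z=0$ and $Z=\infty$. This only increases the integrals, and some mass must remain. Divide the rest by $1+Z$ and normalize.

We obtain a probability measure $\nu$ on $\bar D\times(0,\infty)$, with finite first moment, such that

$$
\int\mathcal H[\Phi]\,d\nu\ge\Gamma_V+\delta .
\tag{17}
$$

The same inequality holds for every $\Phi\in C_c^\infty(\mathbb R^2\times(0,\infty))$. To see this, add $\Phi_\infty$ multiplied by a smooth step rising between $Z=R$ and $Z=2R$, and let $R\to\infty$. The integrands are bounded by $C(1+Z)$.

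*A slope field.* Put $B=\int V\,d\nu-\Gamma_V-\delta\ge0$. Applying (17) to all real multiples of a compactly supported $\Phi$ gives

$$
\Big(\int\operatorname{div}_r\Phi\,d\nu\Big)^2\le4B\int\frac{q^*(\partial_Z\Phi)}Z\,d\nu .
$$

The Riesz representation theorem then provides a vector field $P$ with

$$
\int(\operatorname{div}_r\Phi+P\cdot\partial_Z\Phi)\,d\nu=0,\qquad
\int Zq(P)\,d\nu\le B .
\tag{18}
$$

*Smoothing.* Convolve $\nu$ and $P\nu$ with a smooth probability kernel supported in $|r|<\kappa$, $-2\kappa<Z<-\kappa$. Call the results $n$ and $j$. By (18), $\nabla_rn+\partial_Zj=0$ for $Z\ge0$. Both $n$ and $j$ tend uniformly to zero as $Z\to\infty$. Hence $U=\int_Z^\infty n\,dZ'$ satisfies $\partial_ZU=-n$ and $\nabla_rU=j$, and it also tends uniformly to zero.

The kernel moves mass toward smaller $Z$, so Jensen's inequality gives $\iint_{Z>0}Zq(j)/n\le B$. For all small $\kappa$, therefore,

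$$
I[U]\equiv\iint_{Z>0}\Big[\big(V-\Gamma_V-\tfrac\delta2\big)|\partial_ZU|-\frac{Zq(\nabla_rU)}{|\partial_ZU|}\Big]dr\,dZ>0 .
$$

Let $\omega(r)$ be a smooth cutoff that equals 1 on the $r$-support of $U$ and is supported within $2\kappa$ of $D$. On functions nonincreasing in $Z$, the functional $I$ is superadditive and homogeneous of degree one, and $I[\omega^2e^{-Z}]$ is finite. Adding a small multiple of $\omega^2e^{-Z}$ to $U$ thus keeps $I[U]>0$. It also makes $\partial_ZU<0$ wherever $U>0$.

*Level surfaces.* For $t>0$ define $h_t$ by $U(r,h_t)=t$ where $U(r,0)>t$, and by $h_t=0$ elsewhere. Each $h_t$ is Lipschitz and compactly supported, with $\nabla h_t=\nabla_rU/|\partial_ZU|$. Changing variables from $Z$ to $t$ gives

$$
I[U]=\int_0^\infty dt\int_{h_t>0}\big[V(r,h_t)-h_t\,q(\nabla h_t)-\Gamma_V-\tfrac\delta2\big]dr .
$$

So some $h=h_t$ has $\langle V-hq\rangle>\Gamma_V+\delta/2$. Lemma 1, applied along lines with $a=\sup|s+\tau|+1$, also gives $\langle V-hq\rangle\le C-\langle h\rangle$. Thus $\langle h\rangle$ is bounded independently of $\kappa$.

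Finally, take a point $r_0$ of the convex set $D$. For a suitable $k=1+O(\kappa)$, the function $k^{-2/3}h\big(r_0+k(r-r_0)\big)$ is a profile in $D$. This rescaling preserves $\langle hq\rangle$ and changes $\langle V\rangle$ by $O(\kappa)$. For small $\kappa$ we contradict the definition of $\Gamma_V$. ∎

### B. Construction of the stress

We claim that for each $\delta>0$ and all small $\varepsilon$ there is a continuous equilibrium field with

$$
f(\sigma)\le m\varepsilon^3\big(\Gamma[sZ+w]+2\delta-w\big)\quad\text{throughout }\Omega .
\tag{19}
$$

Taking $w=0$ then completes the proof of (6).

Take $\Phi=(\psi,\chi)$ from Lemma 2, with $K$ to be fixed below. In this subsection $\eta$ stands for $\eta_\varepsilon$. For $\zeta>0$ set

$$
F_{xx}=\frac{(1+2\mu^2)\zeta^3}6+\varepsilon^4m\int_0^Z\psi\,dZ',\qquad
F_{xy}=F_{yx}=\varepsilon^4m\int_0^Z\chi\,dZ',\qquad
F_{yy}=\frac{m\zeta^3}6 .
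$$

Above the surface set $F=0$, so that $F$ is $C^2$. With $i,j\in\{x,y\}$ and derivatives taken in the physical coordinates, define

$$
\sigma_{ij}=\partial_z^2F_{ij},\qquad
\sigma_{iz}=b_i\zeta_+-\partial_z\partial_jF_{ij},\qquad
\sigma_{zz}=(1+\mu\varepsilon^2\eta_x)\zeta_++\partial_i\partial_jF_{ij}.
\tag{20}
$$

This field is continuous, vanishes above the surface, and satisfies $\operatorname{div}\sigma=b\,\mathbf 1_{\zeta>0}$ in distributions. It is therefore exactly in equilibrium.

Write $\sigma=\zeta(S_0+E)$, where

$$
S_0=\begin{pmatrix}1+2\mu^2&0&\mu\\0&m&0\\\mu&0&1\end{pmatrix}.
$$

The field $\Phi$ vanishes for small $Z$ and is linear in $x$ and in $Z$ for large $Z$. Differentiating (20) therefore gives, uniformly in $\Omega$,

$$
\begin{aligned}
E_{xx}&=\varepsilon m\psi_Z/Z,\qquad E_{xy}=\varepsilon m\chi_Z/Z,\qquad E_{yy}=0,\qquad E_{yz}=O(\varepsilon^2),\\
E_{xz}&=\varepsilon^2\big[(1+2\mu^2)\eta_x-m\operatorname{div}_r\Phi/Z\big]+O(\varepsilon^3),\\
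E_{zz}&=\varepsilon^2\big[\mu\eta_x-\tfrac\zeta2\big((1+2\mu^2)\eta_{xx}+m\eta_{yy}\big)\big]+O(\varepsilon^3).
\end{aligned}
\tag{21}
$$

In particular $E_{xx}$ and $E_{xy}$ are $O(\varepsilon)$, and the other entries are $O(\varepsilon^2)$.

The eigenvalues of $S_0$ are $m(1\pm\sin\varphi)$ and $m$. They are distinct, so $f$ is smooth near $S_0$, and $f(S_0)=0$. The expansion is

$$
f(S_0+E)=E_{xz}-\mu E_{zz}+\frac{E_{xx}^2}{8\mu m}+\frac{E_{xy}^2}{2\mu m}+O(\varepsilon^3).
\tag{22}
$$

The first three terms come from the $xz$ block, for which

$$
f\cos\varphi=\sqrt{\tfrac14(\sigma_{xx}-\sigma_{zz})^2+\sigma_{xz}^2}-\tfrac12(\sigma_{xx}+\sigma_{zz})\sin\varphi .
$$

For the fourth, second-order perturbation theory shows that $E_{xy}$ shifts the extreme eigenvalues by $\pm E_{xy}^2(1\pm\sin\varphi)/(2m\sin\varphi)$. Substitution in (2) gives the stated term. The symmetry $y\to-y$ excludes a term $E_{xx}E_{xy}$.

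Combining (21) and (22),

$$
\frac{f(\sigma)}{m\varepsilon^3}+w=\mathcal H[\Phi]+\mathcal R,\qquad
|\mathcal R|\le\big(C_0\zeta+o(1)\big)Z .
\tag{23}
$$

The constant $C_0$ comes only from the curvature terms in $E_{zz}$ and is independent of $\Phi$. Since $\zeta$ is bounded in the container, we may fix $K\ge\sup|s+\tau|+C_0\sup\zeta+2$ before choosing $\Phi$. There are two ranges of depth.

*Deep region.* Where $\Phi=\Phi_\infty$, the right side of (23) is at most $C-Z$. Hence (19) holds for all $Z\ge M$, with $M$ large and fixed.

*Surface layer.* For $Z\le M$ the remainder $\mathcal R$ tends uniformly to zero. By convexity of $\mathcal C$, these points of $\Omega$ lie over an arbitrarily small neighborhood of $\bar D$ once $\varepsilon$ is small. The strict inequality of Lemma 2 persists on such a neighborhood by continuity. This proves (19).

On a wall $y=\mathrm{const}$ the normal stress is $m\zeta$ and the shear stress is $O(\varepsilon)\zeta$. Any fixed positive friction coefficient supports it for small $\varepsilon$. This completes the proof of Theorem 1. ∎

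## VI. Depth and shape of the slip surface

### A. The failure depth

Let the surface be flat. Call a family of mechanisms $u_\varepsilon$ *critical* if $\lambda[u_\varepsilon]/\lambda_c\to1$. Such families exist, by (15) and Theorem 1. Let $\nu_\varepsilon$ be the distribution of dissipation in the variables $(r,Z)$, namely $\operatorname{div}u_\varepsilon$ normalized to unit mass. Its mean depth is $\bar\zeta=\varepsilon\int Z\,d\nu_\varepsilon$.

**Theorem 2.** *For every critical family, $\int Z\,d\nu_\varepsilon\to\tfrac32\Gamma$. In plane strain, $\nu_\varepsilon$ concentrates on the cycloid (8) with $l=L$, $a=1$ and $k=2\mu$.*

*Proof.* Insert the stress (19) into (3). Let $\varepsilon\to0$ and then $\delta\to0$. This gives

$$
\limsup_{\varepsilon\to0}\int w\,d\nu_\varepsilon\le\Gamma[Z+w]-\Gamma .
\tag{24}
$$

For $w=\tau Z$ with $|\tau|<1$, rescaling $h$ shows that the right side is $[(1+\tau)^{3/2}-1]\Gamma$. Divide by $\tau$ and let $\tau\to0$ from each side. This proves the first statement.

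In plane strain take $w=\tau d$ with $\tau>0$, where $d(x,Z)$ is the distance to the cycloid, capped at 1. Choose a profile $h_\tau$ that comes within $\tau^2$ of the supremum $\Gamma[Z+\tau d]$. By keeping its best component, we may assume that its footprint is one interval. Then $\langle h_\tau-h_\tau q\rangle\to\Gamma$ as $\tau\to0$.

By Lemma 1 and its proof, the length of this interval tends to $L$, and $h_\tau$ stays bounded. Hence $h_\tau^{3/2}$ is bounded in $H_0^1(0,L)$. By lower semicontinuity, every uniform subsequential limit gives equality in (7). So $h_\tau$ converges uniformly to the cycloid, and

$$
\Gamma[Z+\tau d]\le\Gamma+\tau\sup_xd\big(x,h_\tau(x)\big)+\tau^2=\Gamma+o(\tau).
$$

Equation (24) now gives $\int d\,d\nu_\varepsilon\to0$. ∎

At threshold $\ell\cos\varphi\simeq\varepsilon^3\Gamma$ and $\theta_{\max}-\varphi\simeq\varepsilon^2$. Theorem 2 therefore yields the second law in (1). Equivalently,

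$$
\bar\zeta\simeq\frac32\Big(\frac{\cos^2\varphi}{2\pi^2\sin\varphi}\Big)^{1/3}\ell^{1/3}L_*^{2/3}.
\tag{25}
$$

In plane strain the greatest depth of the slip line is $\tfrac43\bar\zeta$.

### B. The smallest sliding clump

In the coordinates $(x/2,y)$, the gradient term in (9) is $\tfrac49|\nabla h^{3/2}|^2$. Symmetric decreasing rearrangement preserves $\int h$ and the area of the footprint, and it does not increase the Dirichlet integral of $h^{3/2}$ [14]. Among footprints of a given area, a disc in these coordinates thus gives the largest $L_*$.

In the limit of Theorem 1, the smallest patch that can slide on a flat slope is therefore an ellipse twice as long as it is wide, whatever the value of $\varphi$. By (1), its area is proportional to $\ell^2\sin2\varphi/(\theta-\varphi)^3$.

For similar patches of one material, each at its own threshold, (25) makes depth times area grow as the $4/3$ power of the area. This is close to the volume–area exponent of about $1.4$ found for landslides by Klar et al. [8].

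## VII. Conclusions

For a weakly cohesive Mohr–Coulomb bed, the threshold of failure is given to leading order by the scalar problem (5). This answers the length-scale question of Ref. [1] for the onset of an avalanche. The thickness of the sliding block scales as $\ell^{1/3}L_*^{2/3}$, so it is set jointly by the material and the container. With the usual capillary estimate $c\propto\gamma_s/d_g$ [15], for surface tension $\gamma_s$ and grain diameter $d_g$, it grows as $(\gamma_s/d_g)^{1/3}$.

The relation $\bar\zeta\,(\theta_{\max}-\varphi)\simeq\tfrac32\ell\cos\varphi$ contains no container parameter. It could be tested by measuring the slip depth and the avalanche angle together.

These results have definite limits. They are asymptotic, we have not proved a rate of convergence, and the limit is not uniform as the wall friction vanishes. The continuum description requires $\bar\zeta\gg d_g$. The threshold marks the loss of all admissible equilibria. A material that softens, or dilates less than the associated rule prescribes, may fail earlier, and Theorem 2 assumes the associated rule.

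The excess angles in the correlated regime of Ref. [1] are not small, and we have not reanalyzed the data of Refs. [1,4]. We therefore claim no quantitative agreement with those experiments. Viscous effects, the breakup of moving clumps, and the patterns of the viscoplastic regime lie outside this static theory.
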